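\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\LUC}{LUC}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Isometric rigidity of Arens products]{Isometric rigidity of Arens products: Abelian groups, coronas, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
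Ghahramani, Lau, and Losert proved in 1990 that an isometric isomorphism between the Banach algebras $\LUC(G)^*$ and $\LUC(H)^*$ carries $M(G)$ onto $M(H)$. We settle the question of whether this restriction determines the isomorphism, or equivalently, whether the isomorphism is automatically weak$^*$-continuous. The answer is positive for all locally compact abelian groups and negative in general. We also prove that an infinite discrete group $G$ is determined by the abstract semigroup $\beta G\setminus G$, and hence by the Banach algebra $(\ell^\infty(G)/c_0(G))^*$, with no continuity assumption. For abelian $G$ we find all isometric automorphisms of the latter algebra.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact group $G$ can be recovered from several of its convolution algebras. Wendel showed that every isometric isomorphism $L^1(G)\to L^1(H)$ comes from a topological isomorphism $\varphi\colon G\to H$ and a continuous character $\chi\colon G\to\bbT$ (\cite{Wendel}), and Johnson did the same for measure algebras (\cite{Johnson}). We consider the much larger algebra
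\[
\cA(G):=\LUC(G)^*,
\]
the dual of the space of bounded left uniformly continuous functions with the Arens product. For discrete $G$ this is $\ell^1(G)^{**}=M(\beta G)$. A pair $(\varphi,\chi)$ as above defines an isometric isomorphism $\theta\colon\cA(G)\to\cA(H)$ by
\begin{equation}\label{eq.trivial}
\pair{\theta\mu}{f}=\pair{\mu}{\chi\,(f\circ\varphi)}.
\end{equation}
We call the isomorphisms of this form \emph{trivial}.

Lau and McKennon proved that $\cA(G)$ determines $G$ (\cite{LM}). Ghahramani, Lau, and Losert then proved that every isometric isomorphism $\cA(G)\to\cA(H)$ maps $M(G)$ onto $M(H)$ (\cite{GLL}), so that it agrees with a trivial isomorphism on $M(G)$. Their theorem does not describe the isomorphism on the complementary ideal
\[
\cI(G):=C_0(G)^\perp=(\LUC(G)/C_0(G))^*,
\]
which we call the \emph{corona} of $\cA(G)$. Since $M(G)$ is weak$^*$-dense in $\cA(G)$, the isomorphism is trivial exactly when it is weak$^*$-continuous.

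The rigidity theorems for coronas known to us take continuity as a hypothesis. Zadeh proved that if $H$ is an infinite discrete group, $G$ is locally compact, and there is a weak$^*$-continuous isometric isomorphism $\cI(G)\to\cI(H)$, then $G\cong H$ (\cite{Zadeh}). Hindman and Strauss classified those copies of $\beta\bbZ\setminus\bbZ$ inside itself that are both algebraic and topological (\cite{HScopies}). Two problems are thus left open.
\begin{enumerate}
\item\label{Q1} Is every isometric isomorphism $\cA(G)\to\cA(H)$ weak$^*$-continuous?
\item\label{Q2} Do coronas distinguish infinite discrete groups when no weak$^*$-continuity is assumed?
\end{enumerate}
As far as we know, \eqref{Q1} was open even for $G=H=\bbZ$. We answer both. The answer to \eqref{Q1} depends on the group.

\begin{thm}\label{T.abelian}
If $G$ is a locally compact abelian group and $H$ is a locally compact group, then every isometric isomorphism $\cA(G)\to\cA(H)$ is trivial.
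\end{thm}

\begin{thm}\label{T.example}
There is a totally disconnected locally compact group $G$ such that $\cA(G)$ has an isometric automorphism of order two which fixes $M(G)$ pointwise. This automorphism is not weak$^*$-continuous.
\end{thm}

The answer to \eqref{Q2} is positive. For a discrete group $G$ write $G^*=\beta G\setminus G$.

\begin{thm}\label{T.corona}
Let $G$ and $H$ be infinite discrete groups.
\begin{enumerate}[label=(\alph*)]
\item\label{C.a} Every isomorphism of abstract semigroups $G^*\to H^*$ extends to a semigroup isomorphism $\beta G\to\beta H$ that maps $G$ onto $H$.
\item\label{C.b} If $\cI(G)$ and $\cI(H)$ are isometrically isomorphic, then $G\cong H$.
\item\label{C.c} If $G$ is abelian, then every isometric isomorphism $\cI(G)\to\cI(H)$ is the restriction of a trivial isomorphism.
\end{enumerate}
\end{thm}

\begin{coro}
The group of isometric automorphisms of each of the Banach algebras $\ell^1(\bbZ)^{**}$ and $(\ell^\infty(\bbZ)/c_0(\bbZ))^*$ is $\bbT\rtimes\bbZ/2\bbZ$.
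\end{coro}

To prove Theorem~\ref{T.abelian} we recover the supports of measures on $\beta G$ from the product and the norm. Invariant means do this for measures carried by Sidon sets. Measures that are almost invariant under many translations then handle a sparse set $D$ of finite sums. Finally, after multiplication by a suitable idempotent ultrafilter, every measure agrees with one carried by $D$.

Section~\ref{S.prelim} fixes notation and states the results that we quote. Theorems~\ref{T.abelian}, \ref{T.corona}, and~\ref{T.example} are proved in Sections~\ref{S.abelian}, \ref{S.corona}, and~\ref{S.example}, respectively. The group in Theorem~\ref{T.example} is neither discrete nor $\sigma$-compact, and we do not settle \eqref{Q1} within either of these two classes. These cases are taken up in Section~\ref{S.remarks}.

\section{Preliminaries}\label{S.prelim}

Scalars are complex. Isomorphisms of Banach algebras are linear, multiplicative, and bijective.

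\subsection{The Arens product}
For a function $f$ on $G$ let ${}_gf(h)=f(gh)$. The $\mathrm C^*$-algebra $\LUC(G)$ consists of the bounded continuous $f$ for which $g\mapsto{}_gf$ is norm-continuous. The product of $\cA(G)$ is given by
\[
(\nu\cdot f)(g)=\pair{\nu}{{}_gf},\qquad \pair{\mu*\nu}{f}=\pair{\mu}{\nu\cdot f}.
\]
Note that $(\nu\cdot f)(g)=\pair{\delta_g*\nu}{f}$. The maps $\mu\mapsto\mu*\nu$ and $\mu\mapsto\delta_g*\mu$ are weak$^*$-continuous. We have $\cA(G)=M(G)\oplus_1\cI(G)$, where $M(G)$ is a subalgebra and $\cI(G)$ is a closed ideal (\cite{GLL}). For $h\in\LUC(G)$ we define $h\mu$ by $\pair{h\mu}{f}=\pair{\mu}{hf}$. A \emph{mean} is a positive functional of norm one.

\begin{fact}[\cite{GLL}, \cite{Johnson}]\label{F.GLL}
Every isometric isomorphism $\cA(G)\to\cA(H)$ maps $M(G)$ onto $M(H)$, and on $M(G)$ it is given by \eqref{eq.trivial} for some $\varphi$ and $\chi$.
\end{fact}

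An isometric automorphism of $\cA(G)$ is \emph{normalized} if it fixes $M(G)$ pointwise. By Fact~\ref{F.GLL}, Theorem~\ref{T.abelian} says that for abelian $G$ every normalized automorphism is the identity.

\subsection{Ultrafilters}
Let $G$ be discrete. We say that $\mu\in\cA(G)$ is \emph{carried by} $D\subseteq G$ if $1_D\mu=\mu$. The rule $\delta_x*\delta_y=\delta_{xy}$ makes $\beta G$ a compact semigroup in which $G^*$ is an ideal. All right translations are continuous, and so are the left translations by elements of $G$. Closures of subsets of $G$ are taken in $\beta G$.

\begin{fact}[{\cite[Chapter 2]{HS}}]\label{F.ideal}
A nonempty closed subsemigroup $T$ of $\beta G$ has a minimal right ideal $R$, and $R\cap L$ contains an idempotent for every left ideal $L$ of $T$.
\end{fact}

If $e$ and $e'$ are idempotents in such an $R$, then $e'\in R=eT$, and so $ee'=e'$.

\subsection{Sidon sets}
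Let $G$ be discrete and abelian, and let $B(G)$ be the linear span of the positive definite functions. A set $A\subseteq G$ is \emph{Sidon} if every bounded function on $A$ extends to an element of $B(G)$. It is \emph{quasi-independent} if no nonempty sum of distinct elements of $A$, taken with signs $\pm1$, equals zero. The first part of the following is classical and the second is Drury's theorem (\cite{Drury}). See \cite{GH} for both.

\begin{fact}\label{F.Sidon}
Quasi-independent sets are Sidon. If $A$ is Sidon, then $1_A$ is a uniform limit of elements of $B(G)$.
\end{fact}

\section{Proof of Theorem~\ref{T.abelian}}\label{S.abelian}

In this section $G$ is abelian and written additively, and $\theta$ is a normalized automorphism of $\cA(G)$. Let
\[
\cE=\{f\in\LUC(G)\mid \pair{\theta\mu}{f}=\pair{\mu}{f}\text{ for all }\mu\in\cA(G)\}.
\]
We have to show that $\cE=\LUC(G)$.

\subsection{Recognized sets}

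\begin{lemma}\label{L.algebra}
The space $\cE$ is a $\mathrm C^*$-subalgebra of $\LUC(G)$ that contains all continuous characters. Moreover, $\theta(h\mu)=h\,\theta\mu$ for $h\in\cE$ and $\mu\in\cA(G)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a continuous character and $m$ an invariant mean. Then $\nu=\bar\chi m$ is nonzero and satisfies $\delta_g*\nu=\chi(g)\nu$ for all $g$. This identity implies $\nu\cdot f=\pair{\nu}{f}\chi$, and hence $\mu*\nu=\pair{\mu}{\chi}\nu$ for all $\mu$. Since $\theta$ fixes every $\delta_g$, the same holds for $\theta\nu$. Therefore
\[
\pair{\theta\mu}{\chi}\,\theta\nu=\theta(\mu*\nu)=\pair{\mu}{\chi}\,\theta\nu,
\]
and $\chi\in\cE$.

In particular, $\theta^*$ is a unital surjective isometry of the commutative $\mathrm C^*$-algebra $\LUC(G)^{**}$. By the Banach--Stone theorem it is a $*$-automorphism. As $\cE$ is the set of its fixed points in $\LUC(G)$, the remaining assertions follow.
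\end{proof}

Until \S\ref{S.lca} we assume that $G$ is discrete, of infinite cardinality $\kappa$.

\begin{definition}
A set $D\subseteq G$ is \emph{recognized} if $\cE$ contains every bounded function that vanishes outside $D$.
\end{definition}

If $\mu$ is carried by a recognized set $D$, then $\theta\mu=\mu$. Indeed, $\theta\mu$ is carried by $D$ by Lemma~\ref{L.algebra}, and it agrees with $\mu$ on the functions supported in $D$. The next lemma produces new elements of $\cE$ from recognized sets.

\begin{lemma}\label{L.transfer}
Let $\nu\in\cA(G)$. Suppose that for every $\varepsilon>0$ there are a recognized set $D$ and means $\sigma_g$, for $g\in G$, carried by $D$ and such that
\[
\|\sigma_g*\nu-\delta_g*\nu\|\leq\varepsilon\qquad\text{for all }g\in G.
\]
Then $\nu\cdot f\in\cE$ for all $f\in\ell^\infty(G)$.
\end{lemma}

\begin{proof}
Fix $\varepsilon$, $D$, and $(\sigma_g)$, and let $\|\mu\|\leq1$. Define $\hat\mu$ by $\pair{\hat\mu}{f}=\pair{\mu}{g\mapsto\pair{\sigma_g}{f}}$. It is carried by $D$, so $\theta\hat\mu=\hat\mu$. For all $\lambda$ and $f$ we have
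\[
\pair{\hat\mu*\lambda-\mu*\lambda}{f}=\pair{\mu}{g\mapsto\pair{\sigma_g*\lambda-\delta_g*\lambda}{f}}.
\]
Hence $\|\hat\mu*\nu-\mu*\nu\|\leq\varepsilon$. Since $\theta$ is isometric and fixes $\sigma_g$ and $\delta_g$, the element $\theta^{-1}\nu$ satisfies the same inequalities as $\nu$. Hence also $\|\hat\mu*\theta^{-1}\nu-\mu*\theta^{-1}\nu\|\leq\varepsilon$, and applying $\theta$ gives $\|\hat\mu*\nu-\theta\mu*\nu\|\leq\varepsilon$. As $\varepsilon$ was arbitrary, $\theta\mu*\nu=\mu*\nu$. This says that $\pair{\theta\mu}{\nu\cdot f}=\pair{\mu}{\nu\cdot f}$ for all $f$.
\end{proof}

\subsection{Sidon sets are recognized}
The starting point is that $\theta$ preserves the weak topology, which agrees with the weak$^*$ topology on weakly compact sets.

\begin{lemma}\label{L.weak}
If $\{\delta_g*\nu\mid g\in G\}$ is relatively weakly compact, then $\nu\cdot f\in\cE$ for all $f\in\ell^\infty(G)$.
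\end{lemma}

\begin{proof}
Let $\nu'=\theta^{-1}\nu$. Its orbit is relatively weakly compact as well. By Krein's theorem the closed absolutely convex hull $C$ of this orbit is weakly compact, so the weak and weak$^*$ topologies agree on $C$. The unit ball of $\ell^1(G)$ is weak$^*$-dense in that of $\cA(G)$. It follows that $\mu\mapsto\mu*\nu'$ maps the unit ball of $\cA(G)$ into $C$ and is weak$^*$-to-weak continuous on it. Consequently
\[
\mu\mapsto\pair{\theta(\mu*\nu')}{f}=\pair{\theta\mu}{\nu\cdot f}
\]
is weak$^*$-continuous on the unit ball. It agrees with $\mu\mapsto\pair{\mu}{\nu\cdot f}$ on $\ell^1(G)$, and therefore everywhere.
\end{proof}

\begin{proposition}\label{P.Sidon}
Every Sidon set is recognized.
\end{proposition}

\begin{proof}
By Fact~\ref{F.Sidon} and Lemma~\ref{L.algebra}, it suffices to show that every positive definite $\psi$ with $\psi(0)=1$ belongs to $\cE$. We use the familiar device of writing $\psi$ as an autocorrelation.

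Consider the pairs $(F,n)$ with $F\subseteq G$ finite and $n\geq1$, directed in the natural way. For each pair, Bochner's theorem gives characters $\chi_1,\dots,\chi_k$ whose average is within $1/n$ of $\psi$ on $F$. Choose a nonempty finite set $E$ with $|(g+E)\setminus E|\leq|E|/n$ for $g\in F$, and translates $E_1,\dots,E_k$ of $E$. In all there are $\kappa$ finite sets to be chosen, and a finite set can be translated off any set of cardinality less than $\kappa$. By recursion we can therefore make all of them, over all pairs, pairwise disjoint.

Let $u\colon G\to\bbT$ agree with $\chi_j$ on $E_j$, for every pair and every $j$. Let $m_{F,n}$ be the uniform measure on $E_1\cup\dots\cup E_k$. For $g\in F$ we have $|\pair{m_{F,n}}{\bar u\,{}_gu}-\psi(g)|\leq3/n$. A weak$^*$ cluster point $m$ of this net is an invariant mean, and $\nu=\bar um$ satisfies $\nu\cdot u=\psi$. Every translate of $\nu$ has the form $vm$ with $|v|=1$. The orbit of $\nu$ thus lies in the image of the unit ball of $L^2(\beta G,m)$ under $v\mapsto vm$, which is weakly compact. Lemma~\ref{L.weak} gives $\psi\in\cE$.
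\end{proof}

\subsection{A recognized set of finite sums}

\begin{lemma}\label{L.choice}
If $F\subseteq G$, $|F|<\kappa$, and $n\geq1$, then there is $b\in G\setminus F$ such that $jb\in F$ implies $jb=0$ whenever $|j|\leq n$.
\end{lemma}

\begin{proof}
Write $G[j]=\{g\mid jg=0\}$. Suppose that $|G[p]|=\kappa$ for some prime $p$. Then $F\cap G[p]$ generates a proper subgroup of $G[p]$, and any $b\in G[p]$ outside this subgroup will do. Otherwise $|G[j]|<\kappa$ for all $j\neq0$. Then fewer than $\kappa$ elements $b$ satisfy $jb\in F$ for some $j$ with $1\leq|j|\leq n$.
\end{proof}

Fix a map $\xi\mapsto(t_\xi,g_\xi,n_\xi)$ from $\kappa$ to $\{0,1,2,3\}\times G\times\{1,2,\dots\}$ that takes every value $\kappa$ times. We call $t_\xi$ the \emph{type} of $\xi$. We choose $b_\xi\in G$ by recursion on $\xi<\kappa$. Let $W_\xi$ be the set of all finitely supported sums
\[
\sum_{\eta<\xi}j_\eta b_\eta+\sum_{\eta\leq\xi}k_\eta g_\eta,\qquad j_\eta,k_\eta\in\bbZ,\quad|j_\eta|,|k_\eta|\leq n_\eta.
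\]
This is a symmetric set of cardinality less than $\kappa$ that contains $0$. Let $b_\xi$ be given by Lemma~\ref{L.choice} for $F=W_\xi+W_\xi$ and $n=n_\xi$. The sets $W_\xi$ increase, their union is $G$, and
\begin{gather}
W_\xi+b_\xi\subseteq W_{\xi+1}\setminus W_\xi,\label{eq.W1}\\
\text{if }|j|\leq n_\xi\text{ and }jb_\xi\in W_\xi,\text{ then }jb_\xi=0.\label{eq.W2}
\end{gather}
In particular the $b_\xi$ are nonzero and distinct. Let $D$ be the set of all sums
\[
g_{\xi_k}+b_{\xi_1}+\dots+b_{\xi_k},
\]
where $k\geq1$ and $\xi_1<\dots<\xi_k$ have types in $\{0,1\}$.

\begin{proposition}\label{P.D}
The set $D$ is recognized.
\end{proposition}

\begin{proof}
Fix $i\in\{2,3\}$. Let $\Omega_i$ be the set of finite sums $\sum j_\xi b_\xi$ over indices of type $i$, with $0\leq j_\xi\leq n_\xi$. Put
\[
\rho_\xi=\frac1{n_\xi+1}\sum_{j=0}^{n_\xi}\delta_{jb_\xi}.
\]
Let $\nu_i$ be a weak$^*$ cluster point of the convolution products $\prod_{\xi\in F}\rho_\xi$, as $F$ increases through the finite sets of indices of type $i$. Then $\nu_i$ is a mean carried by $\Omega_i$. Since $\ell^1(G)$ is commutative, $\|\delta_{b_\xi}*\nu_i-\nu_i\|\leq2/n_\xi$ for every $\xi$ of type $i$.

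For $\varepsilon>0$, the set $R=\{r\in G\mid\|\delta_r*\nu_i-\nu_i\|\leq\varepsilon\}$ therefore has cardinality $\kappa$. Enumerate $G$ in order type $\kappa$, and recursively choose $a_g\in g+R$ which is not a combination of the earlier choices with coefficients in $\{0,\pm1\}$. The set $\{a_g\mid g\in G\}$ is quasi-independent, so it is recognized by Proposition~\ref{P.Sidon}. Lemma~\ref{L.transfer}, with $\sigma_g=\delta_{a_g}$, shows that $\nu_i\cdot f\in\cE$ for all $f$.

Now let $B\subseteq D$ and $f_i=\nu_i\cdot1_{B+\Omega_i}\in\cE$. This function equals $1$ on $B$ and vanishes outside $B+\Omega_i-\Omega_i$. We claim that $f_2f_3=1_B$, which will complete the proof. If $f_2f_3$ is nonzero at $g$, then $g=d+w=d'+w'$ with $d,d'\in B$, $w\in\Omega_2-\Omega_2$, and $w'\in\Omega_3-\Omega_3$. Write these four elements as sums of the defining form, and let $\alpha$ and $\alpha'$ be the largest indices used in $d$ and $d'$. Subtracting gives
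\[
g_\alpha-g_{\alpha'}+\sum_\xi j_\xi b_\xi=0,\qquad|j_\xi|\leq n_\xi.
\]
Suppose that some term $j_\xi b_\xi$ is nonzero, and take the largest such $\xi$. If $\alpha=\alpha'$, then the first two terms cancel. If $\alpha\neq\alpha'$, then the coefficient of $b_{\max(\alpha,\alpha')}$ is $\pm1$, so $\xi\geq\max(\alpha,\alpha')$. In both cases $j_\xi b_\xi\in W_\xi$, contrary to \eqref{eq.W2}. So all terms $j_\xi b_\xi$ vanish. The terms of type $2$ add up to $w$, hence $w=0$ and $g=d\in B$.
\end{proof}

\subsection{The discrete case}

\begin{proposition}\label{P.discrete}
If $G$ is a discrete abelian group, then every normalized automorphism of $\cA(G)$ is the identity.
\end{proposition}

\begin{proof}
There is nothing to prove for finite $G$, so we keep the notation above. For $i\in\{0,1\}$ and $\gamma<\kappa$, let $S_{i,\gamma}$ be the set of sums $b_{\xi_1}+\dots+b_{\xi_k}$, where $k\geq1$ and $\gamma\leq\xi_1<\dots<\xi_k$, with every $\xi_l$ of type $i$. Let $S_{i,\gamma,g}$ be the set of such sums with $g_{\xi_k}=g$. Put
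\[
T_i=\bigcap_{\gamma<\kappa}\overline{S_{i,\gamma}},\qquad L_{i,g}=\bigcap_{\gamma<\kappa}\overline{S_{i,\gamma,g}}.
\]
These sets are nonempty by compactness. If $s\in S_{i,\gamma}$ and $\gamma'$ is large enough, then $s+S_{i,\gamma'}\subseteq S_{i,\gamma}$ and $s+S_{i,\gamma',g}\subseteq S_{i,\gamma,g}$. Hence $T_i$ is a closed subsemigroup of $\beta G$, as usual for sets of finite sums (see \cite[Chapter 5]{HS}), and each $L_{i,g}$ is a left ideal of $T_i$.

By Fact~\ref{F.ideal} there are idempotents $e_{i,g}\in L_{i,g}$, for $g\in G$, which all lie in one minimal right ideal of $T_i$. With $e_i=e_{i,0}$ we have $e_{i,g}+e_i=e_i$. The point mass $\sigma_g$ at $g+e_{i,g}$ is carried by $g+S_{i,0,g}\subseteq D$, and $\sigma_g*\delta_{e_i}=\delta_g*\delta_{e_i}$. Proposition~\ref{P.D} and Lemma~\ref{L.transfer} give
\begin{equation}\label{eq.ei}
\delta_{e_i}\cdot f\in\cE\qquad\text{for all }f\in\ell^\infty(G)\text{ and }i\in\{0,1\}.
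\end{equation}

Let $f\colon G\to\{\pm1\}$ be arbitrary. We define $f_0,f_1\colon G\to\{\pm1\}$ with $f=f_0f_1$. The values at $h$ are defined by recursion on the least $\zeta$ with $h\in W_\zeta$. By \eqref{eq.W1} there is at most one way to write $h=w+b_\xi$ with $w\in W_\xi$, and then the values at $w$ are already defined. If $h$ has this form and $\xi$ has type $i\in\{0,1\}$, put
\[
f_i(h)=f_i(w),\qquad f_{1-i}(h)=f(h)f_i(w).
\]
Otherwise put $f_0(h)=f(h)$ and $f_1(h)=1$.

Let $g\in W_\gamma$ and $s\in S_{i,\gamma}$. Adding the terms of $s$ one at a time and using \eqref{eq.W1}, we see that $f_i(g+s)=f_i(g)$. Thus $\delta_{e_i}\cdot f_i=f_i$, and $f_i\in\cE$ by \eqref{eq.ei}. Since $\cE$ is an algebra, $f\in\cE$. The functions with values in $\{\pm1\}$ span a dense subspace of $\ell^\infty(G)$, so $\cE=\ell^\infty(G)$.
\end{proof}

\subsection{The locally compact case}\label{S.lca}

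\begin{proof}[Proof of Theorem~\ref{T.abelian}]
By the structure theorem we may write $G=\bbR^n\times G_1$, where $G_1$ has a compact open subgroup $K$ (\cite[Theorem 24.30]{HR}). Let $m_K$ be the Haar probability measure of $K$, let $\Lambda=\bbZ^n\times G_1$, and let $\Delta=\Lambda/K$. Then $\Delta$ is discrete and $G/\Lambda$ is a torus. By Lemma~\ref{L.algebra}, $C(G/\Lambda)\subseteq\cE$.

Define $Q\colon\LUC(G)\to\ell^\infty(\Delta)$ by $Qf(\gamma+K)=\int f(\gamma+k)\,dm_K(k)$. It maps the unit ball onto the unit ball, and $Q((Q^*\nu)\cdot f)=\nu\cdot Qf$. So $Q^*$ is an isometric algebra embedding of $\cA(\Delta)$ into $\cA(G)$. Its range is the annihilator of $\ker Q$, and it consists of those $\mu$ for which
\[
m_K*\mu=\mu,\qquad h\mu=0\ \text{ for all }h\in C(G/\Lambda)\text{ with }h(0)=0.
\]
These conditions are clearly necessary. Suppose they hold and $Qf=0$. Then $f'=\int{}_kf\,dm_K(k)$ vanishes on $\Lambda$. By uniform continuity it is a uniform limit of functions $hf'$ with $h$ as above, so $\pair{\mu}{f}=\pair{\mu}{f'}=0$.

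By Lemma~\ref{L.algebra}, $\mu$ satisfies these conditions if and only if $\theta\mu$ does. So $\theta$ induces an isometric automorphism of $\cA(\Delta)$, which is normalized because $Q^*\delta_{\gamma+K}=\delta_\gamma*m_K$. By Proposition~\ref{P.discrete}, $\theta$ fixes the range of $Q^*$ pointwise.

Let $\mu\in\cA(G)$, let $\lambda\in L^1(G)$ be a $K$-invariant probability measure, and let $\varepsilon>0$. Choose an open cube $V\subseteq\bbR^n$ around $0$, of side less than $1$, such that $\|\delta_v*\lambda-\lambda\|\leq\varepsilon$ for $v\in V$. Take a finite partition of unity $(h_j)$ on $G/\Lambda$ such that the support of $h_j$ lies in the image of $t_j+V$ for some $t_j\in\bbR^n$. Put $p_j(t_j+v+\gamma)=\gamma+K$ for $v\in V$ and $\gamma\in\Lambda$. For $u\in\ell^\infty(\Delta)$ the function $h_j\,(u\circ p_j)$, extended by zero, belongs to $\LUC(G)$. Define $\mu_j\in\cA(\Delta)$ by $\pair{\mu_j}{u}=\pair{\mu}{h_j\,(u\circ p_j)}$.

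For $\|f\|\leq1$, the function $\lambda\cdot f$ is $K$-invariant, and its values at $t_j+v+\gamma$ and $t_j+\gamma$ differ by at most $\varepsilon$. Therefore
\[
\Bigl\|\mu*\lambda-\sum_j\delta_{t_j}*Q^*\mu_j*\lambda\Bigr\|\leq\varepsilon\|\mu\|.
\]
The sum is fixed by $\theta$ and $\varepsilon$ is arbitrary. Hence $\theta\mu*\lambda=\theta(\mu*\lambda)=\mu*\lambda$, so that $\lambda\cdot f\in\cE$ for all $f$.

Every $K$-invariant $f\in\LUC(G)$ is a uniform limit of such functions $\lambda\cdot f$, so it belongs to $\cE$. The compact abelian group $K$ acts continuously on the Banach space $\LUC(G)$, so its eigenfunctions span a dense subspace. Since characters of $K$ extend to $G$, each eigenfunction is the product of a character of $G$ and a $K$-invariant function. By Lemma~\ref{L.algebra}, $\cE=\LUC(G)$.
\end{proof}

\section{Coronas of discrete groups}\label{S.corona}

In this section $G$ and $H$ are infinite discrete groups, written multiplicatively. We recover the group from the way it acts on its remainder.

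\subsection{Two cancellation lemmas}

\begin{lemma}\label{L.faithful}
If $p,q\in\beta H$ and $xp=xq$ for all $x\in H^*$, then $p=q$.
\end{lemma}

\begin{proof}
Let $(h_n)$ be a sequence of distinct elements of $H$. By hypothesis, $\delta_{h_np}-\delta_{h_nq}\to0$ in the weak$^*$ topology. Weak$^*$-null sequences in $\ell^\infty(H)^*$ are weakly null (\cite{Gro}), and weakly null sequences in $\ell^1(\beta H)$ are norm-null by Schur's theorem. So $h_np=h_nq$ for large $n$, and $p=q$.
\end{proof}

The next construction is the standard way of producing right cancellable ultrafilters from thin sets (see \cite[Chapter 8]{HS}). We need the additional observation that the map which performs the cancellation is equivariant at other points too.

\begin{lemma}\label{L.thin}
There are $y\in H^*$ and a continuous map $\pi\colon\beta H\to\beta H$ with $\pi(y)=1$ such that, whenever $z\in H^*$ and $H^*z\subseteq H^*y$, we have
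\[
\pi(xz)=x\,\pi(z)\qquad\text{for all }x\in\beta H.
\]
In particular, $\pi(xy)=x$ for all $x\in\beta H$.
\end{lemma}

\begin{proof}
Let $\kappa=|H|$, and write $H$ as an increasing union of sets $K_\alpha\ni1$, for $\alpha<\kappa$. If $\kappa=\aleph_0$, take them finite. Otherwise take them to be infinite subgroups with $|K_\alpha|\leq|\alpha|+\aleph_0$. Recursively choose $a_\alpha$ so that the sets $K_\alpha K_\alpha a_\alpha$ are pairwise disjoint. Put $\pi(ka_\alpha)=k$ for $k\in K_\alpha K_\alpha$, put $\pi=1$ on the rest of $H$, and extend $\pi$ continuously.

Let $y$ be an ultrafilter that contains all the sets $\{a_\alpha\mid\alpha\geq\gamma\}$. Then $y\in H^*$ and $\pi(y)=1$. Let
\[
U_\gamma=\bigcup_{\alpha\geq\gamma}K_\alpha a_\alpha,\qquad Y=\bigcap_{\gamma<\kappa}\overline{U_\gamma}.
\]
We have $Hy\subseteq Y$, and so $H^*y\subseteq Y$. If $h\in K_\gamma$ and $u\in U_\gamma$, then $\pi(hu)=h\pi(u)$. By continuity, $\pi(xz')=x\pi(z')$ for all $z'\in Y$ and $x\in\beta H$. This property passes from $z'$ to $h^{-1}z'$ for $h\in H$. It therefore suffices to find, for $z$ as in the statement, some $h\in H$ with $hz\in Y$.

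The open set $\overline{U_0}$ contains $H^*z$, so it contains $hz$ for some $h\in H$. Suppose that $hz\notin Y$. Then $U_0\setminus U_\gamma$ belongs to $hz$ for some $\gamma$. If $\kappa=\aleph_0$, this set is finite, which is impossible. If $\kappa>\aleph_0$, it is invariant under left multiplication by $K_0$. It then belongs to $xhz$ for every $x\in\overline{K_0}\setminus K_0$, although $xhz\in H^*z\subseteq\overline{U_\gamma}$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T.corona}}
Fix $y$ and $\pi$ as in Lemma~\ref{L.thin}.

\ref{C.a} Let $\tau\colon G^*\to H^*$ be an isomorphism and $w=\tau^{-1}(y)$. For $g\in G$ put $z_g=\tau(gw)$ and $\varphi(g)=\pi(z_g)$. For $x\in G^*$ we have $\tau(xg)\,y=\tau(x)\,z_g$. In particular $H^*z_g\subseteq H^*y$, and applying $\pi$ gives
\[
\tau(xg)=\tau(x)\,\varphi(g)\qquad\text{for all }x\in G^*.
\]
By Lemma~\ref{L.faithful}, $\varphi(1)=1$ and $\varphi(gg')=\varphi(g)\varphi(g')$. Since $H^*$ is a proper ideal, the invertible element $\varphi(g)$ belongs to $H$. The same construction for $\tau^{-1}$ gives a homomorphism $H\to G$, which is inverse to $\varphi$ by Lemma~\ref{L.faithful}. Finally, for $x,x'\in G^*$ we have
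\[
\tau(x')\,\tau(gx)=\tau(x'g)\,\tau(x)=\tau(x')\,\varphi(g)\,\tau(x).
\]
Lemma~\ref{L.faithful} gives $\tau(gx)=\varphi(g)\tau(x)$. So $\varphi\cup\tau$ is an isomorphism $\beta G\to\beta H$.

\ref{C.b} Let $\theta\colon\cI(G)\to\cI(H)$ be an isometric isomorphism. The extreme points of the unit ball of $\cI(G)=M(G^*)$ are the unimodular multiples of point masses. So $\theta\delta_x\in\bbT\,\delta_{\tau(x)}$ for a bijection $\tau\colon G^*\to H^*$. This bijection is multiplicative, and \ref{C.a} applies.

\ref{C.c} Let $\theta$, $\tau$, and $\varphi$ be as above, and suppose that $G$, and hence $H$, is abelian. For $g\in G$ define an operator on $\cI(H)$ by $S_g\mu=\theta(\delta_g*\theta^{-1}\mu)$. By the proof of \ref{C.a}, $S_g\delta_y=\chi(g)\,\delta_{\varphi(g)y}$ for some $\chi(g)\in\bbT$. Since $\delta_g$ is central in $\cA(G)$,
\[
(S_g\mu)*\delta_y=\mu*S_g\delta_y=\chi(g)\,\mu*\delta_{\varphi(g)}*\delta_y.
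\]
Right multiplication by $\delta_y$ is injective, because $\delta_y\cdot(f\circ\pi)=f$ for all $f\in C(\beta H)$. Thus $S_g\mu=\chi(g)\,\delta_{\varphi(g)}*\mu$, and $S_{gg'}=S_gS_{g'}$ shows that $\chi$ is a character. It follows that $\delta_g\mapsto\chi(g)\delta_{\varphi(g)}$ extends $\theta$ to an isometric isomorphism of $\cA(G)=\ell^1(G)\oplus_1\cI(G)$ onto $\cA(H)$. By Theorem~\ref{T.abelian} this extension is trivial.\qed

\section{A limiting example}\label{S.example}

We now prove Theorem~\ref{T.example}. The group has two useful features. Its corona splits into many right ideals, and it has nontrivial elements that act trivially on the corona from the right. The automorphism multiplies the right ideals, on the left, by different elements of this kind.

\subsection{The group}
Let $\Gamma$ be the free group on an uncountable set $S$. Let $N=(\bbZ/2\bbZ)^\Gamma$ with the product topology, and let
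\[
G=N\rtimes\Gamma,
\]
where the discrete group $\Gamma$ acts by shifts. Then $N$ is a compact open subgroup of $G$. Let $h_\eta\in N$ be the element whose only nonzero coordinate is $\eta$, so that $\gamma h_\eta\gamma^{-1}=h_{\gamma\eta}$. The quotient map $G\to\Gamma$ identifies $\ell^\infty(\Gamma)$ with a subalgebra of $\LUC(G)$, and $c_0(\Gamma)$ with a subalgebra of $C_0(G)$.

\begin{lemma}\label{L.invisible}
If $\mu\in\cI(G)$ and $\eta\in\Gamma$, then $\mu*\delta_{h_\eta}=\mu$.
\end{lemma}

\begin{proof}
For $g\in N\gamma$ we have $gh_\eta=h_{\gamma\eta}g$, and $h_{\gamma\eta}$ tends to the identity as $\gamma$ leaves the finite subsets of $\Gamma$. So for $f\in\LUC(G)$ the function $g\mapsto f(gh_\eta)-f(g)$ belongs to $C_0(G)$.
\end{proof}

For a countable set $C\subseteq S$, let $P_C$ be the set of nonempty reduced words whose first letter is not in $C\cup C^{-1}$. If $\gamma\in\langle C\rangle$, then $\gamma$ is the longest initial segment in $\langle C\rangle$ of each word in $\gamma P_C$. Hence
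\begin{equation}\label{eq.disjoint}
\text{the sets }\gamma P_C,\text{ for }\gamma\in\langle C\rangle,\text{ are pairwise disjoint and miss }\langle C\rangle.
\end{equation}

Regard the elements of $\cA(G)$ as Radon measures on the spectrum of $\LUC(G)$. The projection $1_{\gamma P_C}$ corresponds to a clopen subset of the spectrum, which shrinks as $C$ grows. Let $Z_\gamma$ be the intersection of these sets over all countable $C$, and let $E_\gamma\mu$ be the restriction of $\mu$ to $Z_\gamma$. By regularity, and because a countable union of countable sets is countable, for each $\mu$ and $\gamma$ we have
\begin{equation}\label{eq.eventual}
E_\gamma\mu=1_{\gamma P_C}\,\mu\quad\text{for all sufficiently large countable }C.
\end{equation}
By \eqref{eq.disjoint}, the closed sets $Z_\gamma$ are pairwise disjoint. Also $E_\gamma$ vanishes on $M(G)$, since a measure in $M(G)$ is concentrated on countably many cosets of $N$. From \eqref{eq.eventual} we see that $E_\gamma$ preserves $\cI(G)$ and that
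\begin{equation}\label{eq.left}
\lambda*E_\eta\mu=E_\eta(\lambda*\mu),\qquad\delta_\gamma*E_\eta\mu=E_{\gamma\eta}(\delta_\gamma*\mu)
\end{equation}
for all $\lambda\in M(N)$, $\gamma,\eta\in\Gamma$, and $\mu\in\cA(G)$.

\begin{lemma}\label{L.right}
If $\mu\in\cI(G)$, $\nu\in\cA(G)$, and $\gamma\in\Gamma$, then $E_\gamma(\mu*\nu)=(E_\gamma\mu)*\nu$.
\end{lemma}

\begin{proof}
By \eqref{eq.left} it suffices to treat $E_1$, and by linearity we may assume that $\nu$ is positive. For $B\subseteq\Gamma$ write $\nu(B)=\pair{\nu}{1_B}$. Let $[w]$ be the set of reduced words that begin with $w$. For words of a fixed length these sets are disjoint, so $W=\{w\mid\nu([w])>0\}$ is countable. Let $C$ be any countable set with $W\subseteq\langle C\rangle$. Put $p=1_{P_C}$ and
\[
B_\gamma=\{\eta\in\Gamma\mid p(\gamma\eta)\neq p(\gamma)\}.
\]
Multiplication by $\eta$ can change the first letter of $\gamma$ only by cancelling all of $\gamma$. Thus $B_\gamma\subseteq[\gamma^{-1}]$, and $\nu(B_\gamma)=0$ unless $\gamma\in\langle C\rangle$. If $\gamma\in\langle C\rangle$, then $p(\gamma)=0$ and $B_\gamma=\gamma^{-1}P_C$. By \eqref{eq.disjoint}, $\sum_\gamma\nu(B_\gamma)\leq\|\nu\|$.

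For $f\in\LUC(G)$ and $g\in N\gamma$ we have
\[
|(\nu\cdot(pf))(g)-p(g)\,(\nu\cdot f)(g)|\leq\|f\|\,\nu(B_\gamma).
\]
So $\nu\cdot(pf)-p\,(\nu\cdot f)$ belongs to $C_0(G)$ and is annihilated by $\mu$. This says that $p(\mu*\nu)=(p\mu)*\nu$. Now take $C$ large and use \eqref{eq.eventual}.
\end{proof}

\subsection{Proof of Theorem~\ref{T.example}}
Define
\[
\theta\mu=\mu+\sum_{\gamma\in\Gamma}(\delta_{h_\gamma}-\delta_1)*E_\gamma\mu.
\]
Thus $\theta$ translates the part of $\mu$ on $Z_\gamma$ by $h_\gamma$ and leaves the remainder $\mu-\sum_\gamma E_\gamma\mu$ unchanged. The norms of these parts add up to $\|\mu\|$, so the series converges and $\theta$ is a contraction. By \eqref{eq.left}, left translation by $h_\gamma$ commutes with every $E_\eta$. Since $h_\gamma$ has order two, $\theta^2$ is the identity, and so $\theta$ is a surjective isometry. It fixes $M(G)$ pointwise and preserves $\cI(G)$.

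We check that $\theta(\mu*\nu)=\theta\mu*\theta\nu$ for all $\mu$ and $\nu$. Since $N$ is abelian and $\gamma h_\eta=h_{\gamma\eta}\gamma$, \eqref{eq.left} shows that $\theta$ commutes with left multiplication by $M(N)$ and by each $\delta_\gamma$. The elements $\lambda*\delta_\gamma$, for $\lambda\in M(N)$ and $\gamma\in\Gamma$, span a norm-dense subspace of $M(G)$. This settles the case $\mu\in M(G)$. If $\mu\in\cI(G)$, then
\[
\theta(\mu*\nu)=\theta\mu*\nu=\theta\mu*\theta\nu.
\]
The first equality follows from Lemma~\ref{L.right}, and the second from Lemma~\ref{L.invisible} applied to $\theta\mu$.

It remains to see that $\theta$ is not the identity. Let $\mu$ be the weak$^*$ limit of $(\delta_s)_{s\in S}$ along an ultrafilter that contains all cocountable subsets of $S$. Then $E_1\mu=\mu$, so $\theta\mu=\delta_{h_1}*\mu$. Define $f(k\gamma)=(-1)^{k(1)}$ for $k\in N$ and $\gamma\in\Gamma$. This function is invariant under left translation by an open subgroup of $N$, so it belongs to $\LUC(G)$. We have $\pair{\mu}{f}=1$ and $\pair{\theta\mu}{f}=-1$. Since $\theta$ fixes every $\delta_s$, it is not weak$^*$-continuous.\qed

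\section{Concluding remarks}\label{S.remarks}

\subsection{The role of the product}
All of our proofs are in ZFC. Theorem~\ref{T.corona} needs the full product on the corona, and the translation action alone would not suffice. Brian proved that under the Continuum Hypothesis the shift on $\mathcal P(\mathbb N)/\mathrm{Fin}$ is conjugate to its inverse (\cite{Brian}). This gives a homeomorphism of $\bbZ^*$ that commutes with translations and exchanges the positive and negative halves. The induced isometry of $\cI(\bbZ)$ commutes with translations and is not the restriction of a trivial automorphism.

\subsection{Questions}
Lemma~\ref{L.right} uses the uncountability of $\Gamma$. By Lemma~\ref{L.faithful}, nothing like Lemma~\ref{L.invisible} can hold in a discrete group. On the other side, the proof of Theorem~\ref{T.abelian} relies on invariant means and on characters. Neither method decides the following.

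\begin{question}
Is every isometric automorphism of $\cA(G)$ trivial when $G$ is discrete? When $G$ is $\sigma$-compact? What happens for the free group on two generators?
\end{question}

We used diffuse measures in an essential way, and our argument does not apply to the semigroup of point masses by itself.

\begin{question}
Does the abstract semigroup $(\beta\bbZ,+)$ have an automorphism other than $x\mapsto\pm x$?
\end{question}

By Theorem~\ref{T.corona}~\ref{C.a}, a negative answer would give the same conclusion for $\bbZ^*$.

\end{document}
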